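\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\T{{\mathbb T}}
\def\F{{\mathbb F}}
\def\A{{\mathscr A}}
\def\B{{\mathscr B}}
\def\ZZ{{\mathscr Z}}
\def\ee{\mathrm{e}}
\def\ex{{\bf e}}
\def\oT{{\overline T}}
\def\oL{{\overline L}}
\newcommand{\pa}[1]{{\overleftarrow{#1}}}
\newenvironment{pf}[1]{\medskip\noindent{\it Proof of #1.}}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf A law of the iterated logarithm for the favorite sites\\[2mm]
of subdiffusive biased walks on a Galton--Watson tree}

\bigskip
Claude. Autonomous unpublished manuscript
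\end{center}

\begin{quote}\small
{\slshape\bfseries Summary.} We consider the null-recurrent randomly biased walk on a supercritical Galton--Watson tree in the subdiffusive regime $\kappa\in(1,2]$. We prove a law of the iterated logarithm, with its exact constant, for the walk and for its favorite sites, and we find all the limit points of the normalized favorite sites. The two constants agree when $\kappa<2$. When $\kappa=2$ the favorite sites, which are known to be tight, turn out to be almost surely unbounded, and their constant is $1/\sqrt2$ times that of the walk. We also obtain the order of the probability that the favorite sites at a given time are far from the root. The proofs rest on a renewal decomposition of the annealed law of an excursion.
\end{quote}

\section{Introduction}

The favorite sites of the simple random walk on ${\mathbb Z}$ escape to infinity, and they obey the same law of the iterated logarithm as the walk; see Erd\H os and R\'ev\'esz~\cite{ER} and Bass and Griffin~\cite{BG}. For randomly biased walks on trees the first property may fail, as shown by Hu and Shi~\cite{HS15} in the slow regime and by Chen, de Raph\'elis and Hu~\cite{CRH} in the diffusive and subdiffusive regimes. This paper is about the second property.

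We use the model of Lyons and Pemantle~\cite{LP}, with the notation of~\cite{CRH}. Let $(A_1,\dots,A_\nu)$ be a random vector of positive numbers, of finite length $\nu\ge0$, with $\E(\nu)\in(1,\infty]$. Attach an independent copy $(A(x^{(i)}),\,1\le i\le\nu_x)$ to each Ulam--Harris label $x$. This defines a Galton--Watson tree $\T$, rooted at $\varnothing$, and an environment $\omega$ of law $\P$. We write $|x|$ for the generation of $x$, $\pa x$ for its parent, and $y\le x$ if $y$ is $x$ or an ancestor of $x$. The subtree rooted at $y$ is $\T_y$ and its environment is $\omega_y$. An extra vertex $\pa\varnothing\notin\T$, of generation $-1$, serves as the parent of the root.

Under the quenched law $P_\omega$, the walk $(X_n)$ starts at $\varnothing$ and is reflected at $\pa\varnothing$. From $x\in\T$ it jumps to $\pa x,x^{(1)},\dots,x^{(\nu_x)}$ with probabilities proportional to $1,A(x^{(1)}),\dots,A(x^{(\nu_x)})$. The annealed law is $\p$. Conditioning on $\{\T\text{ is infinite}\}$ turns $\P$ and $\p$ into $\P^*$ and $\p^*$. The local times and the set of favorite sites are
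$$
L_n(x):=\sum_{i=1}^n1_{\{X_i=x\}},\qquad \F(n):=\Big\{x\in\T: L_n(x)=\max_{y\in\T}L_n(y)\Big\}.
$$

Let $\psi(t):=\E\sum_{i=1}^\nu A_i^t$ and $\kappa:=\inf\{t>1:\psi(t)=1\}$. Our hypotheses are those of~\cite{CRH} in the subdiffusive regime:
\begin{gather}
\psi(1)=1,\qquad \E\sum_{i=1}^\nu A_i|\log A_i|<\infty,\qquad \E\sum_{i=1}^\nu A_i\log A_i<0,\label{h1}\\
1<\kappa\le2,\qquad \sum_{i=1}^\nu\delta_{\log A_i}\text{ is non-lattice},\qquad \E\Big(\sum_{i=1}^\nu A_i\Big)^\alpha<\infty\text{ for some }\alpha>\kappa.\label{h2}
\end{gather}
The walk is then recurrent.

By Theorem~1.1 of~\cite{CRH}, the favorite sites are almost surely bounded if $\kappa>2$ and tight if $\kappa=2$. If $1<\kappa<2$, then for every $\varepsilon>0$, $\p^*$-a.s.,
\begin{equation}\label{old}
\liminf_{n\to\infty}\max_{x\in\F(n)}|x|<\infty,\qquad
\limsup_{n\to\infty}\,n^{-(1-1/\kappa)+\varepsilon}\min_{x\in\F(n)}|x|=\infty .
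\end{equation}
X.~Chen and de Raph\'elis~\cite{CR} later found the exact tail of the largest edge local time of an excursion, and its limit law after $n$ excursions. For the local time at the root, see Hu~\cite{Hu} and Kagan~\cite{Kagan}. For the walk itself, Hu and Shi~\cite{HS07} found the almost sure exponent $1-1/\kappa$, and de Raph\'elis~\cite{dR} proved a functional limit theorem for $|X_n|$ at the scale
$$
a_n:=\frac{n^{1-1/\kappa}}{(\log n)^{\theta}},\qquad\text{where }\ \theta:=\begin{cases}0,&\text{if }1<\kappa<2,\\ 1/2,&\text{if }\kappa=2.\end{cases}
$$
To our knowledge, \eqref{old} has not been sharpened, the almost sure boundedness of the favorite sites for $\kappa=2$ has remained undecided, and no law of the iterated logarithm is known for $|X_n|$ in this regime. Our main result settles these three points. Let
$$
\varphi(n):=a_n\,(\log\log n)^{1/\kappa}.
$$

\begin{theorem}\label{t:main}
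Assume \eqref{h1} and \eqref{h2}, and let $\Lambda\in(0,\infty)$ be the deterministic constant defined in \eqref{Lambda}. The following statements hold $\p^*$-almost surely.

(i) $\displaystyle\limsup_{n\to\infty}|X_n|/\varphi(n)=\Lambda$.

(ii) If $1<\kappa<2$, then for every choice of $x_n\in\F(n)$,
$$
\limsup_{n\to\infty}\frac{|x_n|}{n^{1-1/\kappa}(\log\log n)^{1/\kappa}}=\Lambda .
$$

(iii) If $\kappa=2$, then for every choice of $x_n\in\F(n)$,
$$
\limsup_{n\to\infty}\frac{|x_n|}{(n\log\log n/\log n)^{1/2}}=\frac{\Lambda}{\sqrt2}.
$$
In (ii) and (iii), every number between $0$ and the upper limit is a limit point of $|x_n|/\varphi(n)$.
\end{theorem}

When $\kappa=2$ the constant has a closed form:
\begin{equation}\label{explicit}
\frac{\Lambda}{\sqrt2}=\bigg(\frac{\E\sum_{i=1}^\nu A_i^2\log A_i}{\E\sum_{1\le i<j\le\nu}A_iA_j}\bigg)^{1/2}.
\end{equation}
The second theorem deals with a fixed time.

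\begin{theorem}\label{t:fixed}
Assume \eqref{h1} and \eqref{h2}. For every $\delta>0$, as $n\to\infty$,
$$
\p^*\Big(\min_{x\in\F(n)}|x|\ge\delta a_n\Big)\asymp\p^*\Big(\max_{x\in\F(n)}|x|\ge\delta a_n\Big)\asymp
\begin{cases}1,&\text{if }1<\kappa<2,\\ (\log n)^{-1/2},&\text{if }\kappa=2.\end{cases}
$$
\end{theorem}

Together with Theorem~1.1 of~\cite{CRH}, these results complete the phase diagram.

\begin{corollary}
Let $\kappa\in(1,\infty]$ and assume the hypotheses of \cite[Theorem~1.1]{CRH}. Under $\p^*$, the favorite sites are almost surely bounded if and only if $\kappa>2$, and tight if and only if $\kappa\ge2$.
\end{corollary}

Here is the idea of the proofs. At a given time within an excursion, we cut the past trajectory at the edges which have been crossed only once so far. Under the annealed law, summing over the current time makes the resulting pieces i.i.d.\ (Proposition~\ref{p:renewal}). Heights and durations add up over the pieces, and the largest local time is a maximum over the pieces. We deduce that reaching generation $\gamma\Lambda\varphi(n)$ by time $n$ costs a factor $(\log n)^{-\gamma^\kappa+o(1)}$.

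A remote vertex can then collect about $n^{1/\kappa}$ visits, whereas the root typically has $n^{1/\kappa}(\log n)^\theta$ visits. For the remote vertex to be favorite, the long excursion must come early, which costs another factor $(\log n)^{-\theta}$. Along $n=2^i$, the threshold for summability of the product is $\gamma^\kappa=1-\theta$. This accounts for the factor $1/\sqrt2$.

The decomposition is in the spirit of Kesten's irreducible bridges~\cite{Kesten} and of the regeneration times of transient walks~\cite{LPP}. Its closest relative is the reduction of A\"\i d\'ekon and de Raph\'elis~\cite{AR}, which uses the edges whose local time is one at the \emph{end} of the excursion. We use that reduction as well, through the estimates of \cite{CRH,dR} recalled in Fact~\ref{f:known}. Passing from annealed to quenched estimates through the subtrees above a moderately high generation is an idea from \cite{PZ,AR,dR}.

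The plan is as follows:
\begin{itemize}
\item Section~\ref{s:pre}: known facts, and the decomposition of an excursion;
\item Section~\ref{s:est}: estimates on the pieces of this decomposition;
\item Section~\ref{s:up}: the upper bounds in Theorems~\ref{t:main} and~\ref{t:fixed};
\item Section~\ref{s:low}: the lower bounds. Formula \eqref{explicit} is proved in the Appendix.
\end{itemize}

From now on \eqref{h1} and \eqref{h2} are in force. The letters $c,C$ stand for positive constants which may change from line to line, and $f\asymp g$ means that $f/g$ is eventually bounded away from $0$ and $\infty$.

\section{Preliminaries}\label{s:pre}

The first two subsections gather what we need on the environment and on the excursions. The third one contains the renewal decomposition.

\subsection{The potential}

Let $V(x):=-\sum_{\varnothing<z\le x}\log A(z)$ and $W_n:=\sum_{|x|=n}\ee^{-V(x)}$. Fix once and for all $p\in(1,\kappa)$, so that $\psi(p)<1$. The martingale $W_n$ converges a.s.\ and in $L^p$ to a limit $W$, which is positive $\P^*$-a.s.; see Liu~\cite{Liu}.

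Let $(S_n)$ be the random walk with $S_0=0$ and $\E f(S_1)=\E\sum_{|x|=1}\ee^{-V(x)}f(V(x))$. Its drift is positive, so $H_n:=\sum_{i=0}^n\ee^{-S_i}$ increases to a finite limit $H_\infty$. Put $H(x):=\sum_{\varnothing\le z\le x}\ee^{V(z)-V(x)}$. The many-to-one formula and time reversal give, for $f\ge0$,
\begin{equation}\label{mto}
\E\sum_{|x|=n}\ee^{-V(x)}f(H(x))=\E f(H_n).
\end{equation}

Let $\zeta$ be a centered function of the environment, and let the weights $c_y\in[0,\ee^{-V(y)}]$ depend only on the first $d$ generations. The von Bahr--Esseen inequality~\cite{vBE}, applied conditionally on these generations, gives
\begin{equation}\label{vbe}
\E\Big|\sum_{|y|=d}c_y\,\zeta(\omega_y)\Big|^p\le2\,\psi(p)^d\,\E|\zeta|^p .
\end{equation}
We shall take $d=d_n:=\lceil(\log n)^2\rceil$. Then $\psi(p)^{d}$ decays faster than any power of $n$.

\subsection{The excursions}

Let $T_y$ be the hitting time of $y$, and $T:=T_{\pa\varnothing}$. Let $\oL_n(x)$ be the number of steps from $\pa x$ to $x$ up to time $n$. Put $\oT_0:=0$ and $\oT_k:=\inf\{n:\oL_n(\varnothing)=k\}$, so that $\oT_1=T+1$. The $k$-th excursion is the path of the walk on $[\oT_{k-1},\oT_k-1]$. The excursions are i.i.d.\ under $P_\omega$. It is classical (see \cite[Section~2]{CRH}) that
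\begin{equation}\label{hit}
\rho(y):=P_\omega(T_y<T)=\frac{\ee^{-V(y)}}{H(y)},\quad E_\omega\,\oL_{\oT_1}(y)=\ee^{-V(y)},\quad
L_{\oT_k}(y)=\oL_{\oT_k}(y)+\sum_{\pa z=y}\oL_{\oT_k}(z).
\end{equation}
Inside an excursion it is convenient to count time $0$, so we define
$$
L^0_m(x):=\#\{0\le i\le m:X_i=x\},\qquad \sigma_r:=\inf\Big\{m:\max_{x\in\T}L^0_m(x)\ge r\Big\},\quad r=1,2,\dots
$$
Note that $L^0_T=L_{\oT_1}$ on $\T$. Finally, let
$$
{\mathscr D}:=\{x\in\T:\oL_{\oT_1}(z)\ge2\text{ for all }\varnothing<z\le x\},\qquad
\ZZ:=\{x\in\T:\pa x\in{\mathscr D},\ \oL_{\oT_1}(x)=1\}.
$$

\begin{fact}\label{f:known}
(i) {\rm(\cite{AR}; see also \cite[Section~2.2]{CRH})} Under $\p$, $(\oL_{\oT_k}(x))_{x}$ is a multi-type Galton--Watson tree, and $(\sum_{|x|=i}\oL_{\oT_k}(x))_{i\ge0}$ is a martingale. Moreover $\e\,\#\ZZ=1$ and $\e\sum_{x\in{\mathscr D}}\oL_{\oT_1}(x)=1/c_H$, where $c_H:=\E(H_\infty^{-2})$.

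(ii) {\rm(\cite[Proposition~2]{dR})} The limit $c_Z:=\lim_{r\to\infty}r^\kappa\,\p(\#\ZZ>r)$ exists in $(0,\infty)$.

(iii) {\rm(\cite[Theorem~1.5 and Lemma~4.6]{CRH})} We have
$$
\p(\sigma_r<T)\asymp r^{-1}(\log r)^{-\theta},\qquad \p\Big(\max_{x\in{\mathscr D}}L_{\oT_1}(x)\ge r\Big)\le Cr^{-\kappa}.
$$
\end{fact}

The last expectation in (i) is the mean return time to $1$ of the Markov chain in \cite[Fact~2.4]{CRH}, whose invariant probability gives mass $c_H$ to $1$. We define
\begin{equation}\label{Lambda}
\Lambda:=\frac{\kappa D}{2\,(\kappa-1)^{1-1/\kappa}},\qquad
D:=\begin{cases}\big(\tfrac12\,c_H\,c_Z\,|\Gamma(1-\kappa)|\big)^{-1/\kappa},&\text{if }1<\kappa<2,\\[1mm] 2\,(c_H\,c_Z)^{-1/2},&\text{if }\kappa=2.\end{cases}
\end{equation}

Let $\beta(\lambda):=1-E_\omega\ee^{-\lambda\oT_1}$, $b(\lambda):=\E\beta(\lambda)$ and $b_n:=b(1/n)$. We allow real indices in $a_n$ and $b_n$. The next lemma is a one-excursion counterpart of the limit theorem for return times in~\cite{Kagan}.

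\begin{lemma}\label{l:b}
As $n\to\infty$, $b_n\sim Dn^{-1/\kappa}(\log n)^{-\theta}=Da_n/n$. Consequently,
\begin{equation}\label{tails}
\p(T>n)\asymp b_n,\qquad \e(T\wedge n)\asymp nb_n,\qquad \p(\sigma_r<T)\asymp b_{r^\kappa}.
\end{equation}
\end{lemma}

\begin{pf}{Lemma~\ref{l:b}}
Let $R:=2\sum_{x\in{\mathscr D}}\oL_{\oT_1}(x)$. By the branching property at the line $\ZZ$, the variable $\oT_1=2\sum_x\oL_{\oT_1}(x)$ is the sum of $R$ and of $\#\ZZ$ conditionally independent copies of $\oT_1$. Thus $b=b(\lambda)$ satisfies $1-b=\e[\ee^{-\lambda R}(1-b)^{\#\ZZ}]$. With $f(s):=\e(1-s)^{\#\ZZ}-1+s$, dominated convergence gives
$$
f(b)=\e\big[(1-\ee^{-\lambda R})(1-b)^{\#\ZZ}\big]\sim2\lambda/c_H,\qquad\lambda\to0 .
$$
Since $\e\,\#\ZZ=1$, we have $f(s)=s\sum_{j\ge1}(1-(1-s)^{j-1})\,\p(\#\ZZ\ge j)$. As $s\to0$, this is equivalent to $c_Z|\Gamma(1-\kappa)|s^\kappa$ if $\kappa<2$, and to $c_Zs^2\log(1/s)$ if $\kappa=2$. Inverting yields the first claim. Then \eqref{tails} follows from Karamata's theorems and Fact~\ref{f:known}(iii).
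\end{pf}

Let $\Omega_n$ be the event that no vertex of generation $d_n$ is visited by two of the first $n$ excursions. The convergence in part (iii) below is due to Hu~\cite{Hu}; the error bounds will be used in the Appendix.

\begin{lemma}\label{l:exc}
(i) $\p(\Omega_n^c)\le Cn^{-2}$.

(ii) For $k\ge1$ and $r,s>0$, $\ \p(\max_xL_{\oT_k}(x)\ge r/2)\le4k/r$ and $\p(\oT_k>s)\le2kb_s$.

(iii) We can write $\beta(1/n)=b_nW+\Delta_1-\Delta_2$ with $\Delta_2\ge0$ and $\|\Delta_1\|_p+\E\Delta_2\le Cd_n/n$. In particular, for any $\delta>0$, $\beta(1/n)/b_n\to W$ a.s.\ along $n=\lfloor(1+\delta)^i\rfloor$.
\end{lemma}

\begin{pf}{Lemma~\ref{l:exc}}
Write $d=d_n$.

(i) Since $\rho(y)^2\le\rho(y)^p\le\ee^{-pV(y)}$, we have $\p(\Omega_n^c)\le n^2\psi(p)^{d}$.

(ii) By \eqref{hit}, $\max_xL_{\oT_k}(x)$ is at most twice the supremum of the martingale in Fact~\ref{f:known}(i), whose mean is $k$. Doob's inequality gives the first bound. The function $1-\ee^{-t}$ is subadditive, so $\e(1-\ee^{-\oT_k/s})\le kb_s$. This gives the second bound.

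(iii) Call a trip the part of the path from a step $\pa y\to y$ with $|y|=d$ to the next step $y\to\pa y$, both included. Then $\oT_1$ equals $2\sum_{|x|<d}\oL_{\oT_1}(x)$ plus the durations of the trips made before $T$. Subadditivity, the strong Markov property and \eqref{hit} give
$$
\beta(1/n)\le Y:=\frac2n\sum_{i<d}W_i+\sum_{|y|=d}\ee^{-V(y)}\beta^{(y)}(1/n),
$$
where the superscript $(y)$ refers to the environment $\omega_y$. The variable $\Delta_2:=Y-\beta(1/n)$ has mean $2d/n$. Let $\Delta_1:=Y-b_nW$. As $W=\sum_{|y|=d}\ee^{-V(y)}W^{(y)}$, the bound on $\|\Delta_1\|_p$ follows from \eqref{vbe} with $\zeta=\beta(1/n)-b_nW$. Hence $\E|\beta(1/n)/b_n-W|\le Cd_n/a_n$, which is summable along geometric sequences.
\end{pf}

\subsection{Decomposition of an excursion at its cut vertices}

For $y\in\T$, let $\ex^y$ be the path of the walk from time $T_y$ to its next visit to $\pa y$, relabeled so that $y$ becomes the root. Thus $\ex^\varnothing$ is the first excursion. We write $T(\ex^y)$, $\sigma_r(\ex^y)$, etc., for the functionals of this path. The quenched law of the walk up to time $T_y$ does not involve $\omega_y$, while that of $\ex^y$ involves only $\omega_y$. Hence, for every label $y$ and all nonnegative functionals $G$ and $F$,
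\begin{equation}\label{fresh}
\e\big[1_{\{T_y<T\}}G(X_0,\dots,X_{T_y})\,F(\ex^y)\big]=\e\big[1_{\{T_y<T\}}G(X_0,\dots,X_{T_y})\big]\;\e F(\ex^\varnothing).
\end{equation}

Let $0\le m<T$. We call $y$ a \emph{cut vertex at time $m$} if $\varnothing<y\le X_m$ and $\oL_m(y)=1$. Equivalently, $y\ne\varnothing$, $T_y\le m$, and the walk stays in $\T_y$ during $[T_y,m]$. Let $N_m$ be the number of these vertices. We order them by generation, and we call the root the $0$-th cut vertex. If $y$ is a cut vertex at time $m$, then no edge outside $\T_y$ is crossed during $[T_y,m]$, and no edge inside $\T_y$ is crossed before $T_y$. Therefore
\begin{equation}\label{add}
y\text{ is the }N_{T_y}\text{-th cut vertex at time }m,\qquad N_m=N_{T_y}+N_{m-T_y}(\ex^y).
\end{equation}

For a path $w=(w_0,\dots,w_m)$ with $w_0=\varnothing$, define its duration, height and largest local time by
$$
t(w):=m,\qquad h(w):=|w_m|,\qquad M(w):=\max_x\#\{0\le i<m:w_i=x\}.
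$$
To concatenate two paths, we graft the root of the second at the endpoint of the first. The corresponding convolution of measures is denoted by $*$. We define measures on finite paths by
$$
Q_j[G]:=\e\sum_{y}1_{\{T_y<T,\ N_{T_y}=j\}}G(X_0,\dots,X_{T_y}),\qquad
\widetilde\mu[G]:=\e\sum_{m<T}1_{\{N_m=0\}}G(X_0,\dots,X_m),
$$
and we put $\mu:=Q_1$. Note that $Q_0$ is the unit mass at the trivial path, and that $h\ge1$ under $\mu$.

\begin{proposition}\label{p:renewal}
(i) For $j\ge0$, we have $Q_j=\mu^{*j}$ and
\begin{equation}\label{alltimes}
\e\sum_{m<T}1_{\{N_m=j\}}G(X_0,\dots,X_m)=(Q_j*\widetilde\mu)[G].
\end{equation}
Under $Q_j$, the functionals $t$ and $h$ are the sums, and $M$ is the maximum, of their values on the $j$ pieces.

(ii) $\mu$ is a probability measure, $\bar h:=\mu[h]=1/\E(1/H_\infty)$, and $\widetilde\mu$ has mass $2\bar h$. For some $z>1$, both $\mu[z^h]$ and $\widetilde\mu[z^h]$ are finite.

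(iii) The function $\Phi(\lambda):=1-\mu[\ee^{-\lambda t}]$ satisfies $\Phi(1/n)\sim2\bar h/(Da_n)$ as $n\to\infty$ through real values.
\end{proposition}

\begin{pf}{Proposition~\ref{p:renewal}}
(i) Let $i,j\ge0$. By \eqref{add}, the formula $m=T_y+m'$ defines a bijection between
\begin{itemize}
\item the times $m<T$ with $N_m=j+i$, and
\item the pairs $(y,m')$ with $T_y<T$, $N_{T_y}=j$, $m'<T(\ex^y)$ and $N_{m'}(\ex^y)=i$.
\end{itemize}
Moreover, $m$ is the time of a first visit for the walk if and only if $m'$ is such a time for $\ex^y$. Apply \eqref{fresh}. Taking $i=0$ gives \eqref{alltimes}, and taking $i=1$ and first visits only gives $Q_{j+1}=Q_j*\mu$. The claim on $M$ holds because the walk is outside $\T_y$ before time $T_y$, and inside $\T_y$ during $[T_y,m]$.

(ii) By \eqref{hit} and \eqref{mto}, the mean number of vertices of generation $i$ visited before $T$ is $u_i:=\E(1/H_i)$. We have $u_0=1$ and, for $i\ge1$,
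$$
0\le v_i:=u_{i-1}-u_i\le\E(1\wedge\ee^{-S_i})\le\E\,\ee^{-(p-1)S_i}=\psi(p)^i .
$$
For $0<z<1$, part (i) gives $\sum_j\mu[z^h]^j=\sum_iu_iz^i<\infty$. This can be rewritten as
\begin{equation}\label{gf}
\frac{1-\mu[z^h]}{1-z}=\frac1{1-\sum_{i\ge1}v_iz^i}.
\end{equation}
As $z\uparrow1$, the right-hand side tends to $1/\E(1/H_\infty)<\infty$. So $\mu$ has mass one, the left-hand side equals $\sum_{i\ge0}\mu(h>i)z^i$, and $\bar h$ has the stated value.

We now argue as in Kendall's renewal theorem. Since $\sum_iv_i<1$ and $v_i$ decays exponentially, we have $\sum_iv_iz^i<1$ for some $z>1$. The power series in \eqref{gf} converges at this $z$, so $\mu[z^h]<\infty$.

By \eqref{hit}, the mean time spent in generation $i$ before $T$ is $\E(W_i+W_{i+1})=2$. Summing \eqref{alltimes} over $j$, we get $\widetilde\mu[z^h]/(1-\mu[z^h])=2/(1-z)$ for $0<z<1$. Hence $\widetilde\mu(h=i)=2\mu(h>i)$, which gives the claims on $\widetilde\mu$.

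(iii) Summing \eqref{alltimes} over $j$ with $G=\ee^{-\lambda t}$ yields
$$
\frac{1-\e\,\ee^{-\lambda T}}{1-\ee^{-\lambda}}=\frac{\widetilde\mu[\ee^{-\lambda t}]}{\Phi(\lambda)} .
$$
As $\lambda\to0$, the left-hand side is equivalent to $b(\lambda)/\lambda$, and $\widetilde\mu[\ee^{-\lambda t}]\to2\bar h$. We conclude by Lemma~\ref{l:b}.
\end{pf}

We record three consequences. First, apply Chernoff's bound to $Q_j$ and to the measures $Q_i*\widetilde\mu$, $i\le j$. For every $\delta>0$, we get $c,C$ such that
\begin{equation}\label{chernoff}
Q_j\big(|h-\bar hj|>\delta\bar hj\big)+\p\big(\exists m<T:\ N_m\le j,\ |X_m|\ge(1+\delta)\bar hj\big)\le C\ee^{-cj}.
\end{equation}

Second, let $E(n,j,k)$ be the event that there is $m\le n$ with $m<T$, $N_m\ge j$ and $L^0_m(X_m)\ge k$. On $E(n,j+j',k)$, the $j$-th cut vertex $y$ at such a time $m$ satisfies $T_y\le n$, $N_{T_y}=j$ and $\ex^y\in E(n,j',k)$. By a union bound and \eqref{fresh},
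\begin{equation}\label{sub}
\p\big(E(n,j+j',k)\big)\le Q_j(t\le n)\;\p\big(E(n,j',k)\big).
\end{equation}

Third, let $\Gamma$ be a set of finite paths and let $\B\subset\{\sigma_r<T\}$ be a set of excursions. Define
$$
\A(j,r,\Gamma,\B):=\big\{\exists y:\ T_y<T,\ N_{T_y}=j,\ (X_0,\dots,X_{T_y})\in\Gamma\cap\{M<r\},\ \ex^y\in\B\big\}.
$$
On this event $\sigma_r=T_y+\sigma_r(\ex^y)<T$, and $y$ is the $j$-th cut vertex at time $\sigma_r$. So $y$ is unique, and \eqref{fresh} gives the equality
\begin{equation}\label{exact}
\p\big(\A(j,r,\Gamma,\B)\big)=Q_j(\Gamma\cap\{M<r\})\;\p(\B).
\end{equation}

\section{Estimates on the renewal decomposition}\label{s:est}

We begin with the tail of the number of cut vertices, $q(j):=\p(\max_{m<T}N_m\ge j)$. For the related question of the conductance between the root and a high generation, see Rousselin~\cite{Rou}.

\begin{lemma}\label{l:q}
There is $C$ such that for every $\delta>0$, $\ \limsup_{n\to\infty}q(\lfloor\delta a_n\rfloor)/b_n\le C\delta^{-1/(\kappa-1)}$.
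\end{lemma}

\begin{pf}{Lemma~\ref{l:q}}
For any $s>0$, \eqref{sub} with $k=1$ gives
$$
q(2j)\le\p(T>s)+Q_j(t\le s)\,q(j)\le2b_s+\ee^{1-j\Phi(1/s)}q(j).
$$
For large $j$, take $s=s_j$ defined by $a_{s_j}=j/K$, where $K$ is a constant. Then $j\Phi(1/s_j)\to2\bar hK/D$ and $b_{s_j}/b_{s_{2j}}\to2^{1/(\kappa-1)}$. If $K$ is fixed large enough, we get for all large $j$
$$
\frac{q(2j)}{b_{s_{2j}}}\le C+\frac12\,\frac{q(j)}{b_{s_j}} .
$$
Hence $q(j)\le Cb_{s_j}$ along the powers of $2$, and then for all large $j$ by monotonicity. Finally, for $j=\lfloor\delta a_n\rfloor$ we have $b_{s_j}\sim(\delta/K)^{-1/(\kappa-1)}b_n$.
\end{pf}

The next lemma controls the largest local time of a piece.

\begin{lemma}\label{l:M}
As $r\to\infty$, $\ \mu(M\ge r)\asymp1/a_{r^\kappa}$ and $\e(T\wedge\sigma_r)\asymp a_{r^\kappa}$.
\end{lemma}

\begin{pf}{Lemma~\ref{l:M}}
By \eqref{tails}, we can fix $\varepsilon>0$ such that $\p(T>\varepsilon r^\kappa)\ge2\,\p(\sigma_r<T)$ for large $r$. Then $\e(T\wedge\sigma_r)\ge\frac12\varepsilon r^\kappa\,\p(T>\varepsilon r^\kappa)$. Together with \eqref{alltimes}, this gives
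$$
c\,a_{r^\kappa}\le\e(T\wedge\sigma_r)\le2\bar h\sum_{j\ge0}Q_j(M<r)=\frac{2\bar h}{\mu(M\ge r)} .
$$
It remains to show that $\mu(M\ge r)\ge c/a_{r^\kappa}$. Apply \eqref{exact} with $\Gamma$ the set of all paths and $\B=\{\sigma_r<T\}$. We get $\mu(M<r)^j\,\p(\sigma_r<T)\le q(j)$. Take $j=\lfloor Ka_{r^\kappa}\rfloor$ with $K$ a large constant. By Lemma~\ref{l:q} and \eqref{tails}, $q(j)\le\frac12\p(\sigma_r<T)$ for large $r$. Hence $1-j\mu(M\ge r)\le\frac12$.
\end{pf}

We finish with a moderate deviation estimate, of the type used by Fristedt and Pruitt~\cite{FP} for increasing random walks. Write $\ell_n:=\log\log n$.

\begin{lemma}\label{l:md}
Let $\gamma>0$ and $\delta\in(0,1)$. Put $j:=\lfloor\gamma\Lambda\varphi(n)/\bar h\rfloor$ and $r:=\lfloor(n/\sqrt{\ell_n})^{1/\kappa}\rfloor$. As $n\to\infty$,
$$
Q_j(t\le n)\le(\log n)^{-\gamma^\kappa+o(1)},\qquad Q_j\big(|t-n|\le\delta n,\ M<r\big)\ge(\log n)^{-\gamma^\kappa+o(1)} .
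$$
\end{lemma}

\begin{pf}{Lemma~\ref{l:md}}
Write $\ell=\ell_n$. By Proposition~\ref{p:renewal}(iii) and \eqref{Lambda}, for every $s>0$,
$$
\frac{j\,\Phi(s\ell/n)}{\ell}\longrightarrow\frac{2\gamma\Lambda}{D}\,s^{1-1/\kappa}=\kappa\gamma\Big(\frac{s}{\kappa-1}\Big)^{1-1/\kappa}=:J(s).
$$
By Lemma~\ref{l:M}, $j\mu(M\ge r)\asymp\ell^{(1+1/\kappa)/2}=o(\ell)$. The pieces being i.i.d., it follows that both $Q_j[\ee^{-s\ell t/n}]$ and $Q_j[\ee^{-s\ell t/n}1_{\{M<r\}}]$ are equal to $\ee^{-(J(s)+o(1))\ell}$. At $s_0:=(\kappa-1)\gamma^\kappa$ we have $J(s_0)-s_0=\gamma^\kappa$ and $J'(s_0)=1$. Markov's inequality with $s=s_0$ gives the first bound.

Let $Q'$ be the probability measure whose density with respect to $Q_j$ is proportional to $\ee^{-s_0\ell t/n}1_{\{M<r\}}$. For small $|v|$,
$$
\ell^{-1}\log Q'[\ee^{v\ell t/n}]\longrightarrow J(s_0)-J(s_0-v)=v+O(v^2).
$$
By Chernoff's bound, $Q'(|t-n|\le\eta n)\to1$ for every $\eta\in(0,\delta)$. Therefore
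$$
Q_j\big(|t-n|\le\delta n,\ M<r\big)\ge\ee^{s_0(1-\eta)\ell}\,\ee^{-(J(s_0)+o(1))\ell},
$$
and we let $\eta\to0$.
\end{pf}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:fixed}: upper bounds}\label{s:up}

All the upper bounds come from the following estimates.

\begin{proposition}\label{p:up}
Let $\delta\in(0,1)$. There is $C$ such that for all large $n$ and all $j\ge0$, with $g:=(1+\delta)\bar h\,(j+\lfloor\delta a_n\rfloor)$,
\begin{align}
\p\big(\exists m\le n:\ m<T,\ |X_m|\ge g\big)&\le C\,b_n\,Q_j(t\le n)+n^{-3},\label{up1}\\
\p\Big(\max_{2\le m\le n}\ \max_{x\in\F(m)}|x|\ge g\Big)&\le C(\log n)^{-\theta}\,Q_j(t\le n)+Cn^{-2}.\label{up2}
\end{align}
\end{proposition}

We first deduce the upper bounds, and then prove the proposition.

\begin{pf}{the upper bounds in Theorems~\ref{t:main} and~\ref{t:fixed}}
For Theorem~\ref{t:fixed}, apply \eqref{up2} with $j=0$ and a small enough value of $\delta$, and use $\p^*\le C\p$.

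For Theorem~\ref{t:main}, fix $\gamma>0$ and $\delta\in(0,1)$. Take $n=n_i:=\lfloor(1+\delta)^i\rfloor$ and $j$ as in Lemma~\ref{l:md}. Then $g=g_i\sim(1+\delta)\gamma\Lambda\varphi(n_i)$, and the right-hand side of \eqref{up2} is at most $i^{-\theta-\gamma^\kappa+o(1)}$. If $\gamma^\kappa>1-\theta$, the Borel--Cantelli lemma and the regular variation of $\varphi$ give
$$
\limsup_{m\to\infty}\frac{\max_{x\in\F(m)}|x|}{\varphi(m)}\le(1+\delta)^2\gamma\Lambda,\qquad\p\text{-a.s.}
$$
Letting $\delta\downarrow0$ and $\gamma\downarrow(1-\theta)^{1/\kappa}$, we get the upper bounds in (ii) and (iii).

Now let $\gamma>1$, and let $E_i$ be the event in \eqref{up1} for $n=n_i$. Then $\sum_i\p(E_i)/b_{n_i}<\infty$, so $\sum_iP_\omega(E_i)/b_{n_i}<\infty$ a.s. The excursions are i.i.d.\ under $P_\omega$, and $P_\omega(\oT_k\le n)\le\ee\,(1-\beta(1/n))^k$. Hence
$$
P_\omega\Big(\max_{m\le n_i}|X_m|\ge g_i\Big)\le\sum_{k\ge0}P_\omega(\oT_k\le n_i)\,P_\omega(E_i)\le\frac{\ee\,P_\omega(E_i)}{\beta(1/n_i)} .
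$$
By Lemma~\ref{l:exc}(iii), this is summable for $\P^*$-almost every $\omega$. The upper bound in (i) follows as above.
\end{pf}

\begin{pf}{Proposition~\ref{p:up}}
For $k\ge1$, let
$$
\pi_k:=\p\big(\exists m\le n:\ m<T,\ |X_m|\ge g,\ L^0_m(X_m)\ge k\big).
$$
Put $j':=\lfloor\delta a_n\rfloor$. By \eqref{chernoff} and \eqref{sub}, $\pi_k\le n^{-3}+Q_j(t\le n)\,\p(E(n,j',k))$ for large $n$. We bound the last probability in two ways.

By Lemma~\ref{l:q}, it is at most $q(j')\le Cb_n$. Next, let $m$ be a time realizing $E(n,j',k)$, and let $y$ be the last cut vertex at time $m$. Then $T_y\le n$, and $\oL_m(z)\ge2$ for all $y<z\le X_m$. So $X_m$ belongs to the set ${\mathscr D}$ of the excursion $\ex^y$, and is visited at least $k$ times by this excursion. By \eqref{fresh}, Fact~\ref{f:known}(iii) and \eqref{tails},
$$
\p\big(E(n,j',k)\big)\le Ck^{-\kappa}\,\e\big(T\wedge(n+1)\big)\le Cnb_nk^{-\kappa}.
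$$
Altogether,
\begin{equation}\label{pik}
\pi_k\le n^{-3}+C\,b_n\,Q_j(t\le n)\min(1,nk^{-\kappa}).
\end{equation}
The case $k=1$ is \eqref{up1}.

Suppose now that $\Omega_n$ holds, that $2\le m\le n$, and that $x\in\F(m)$ satisfies $|x|\ge g$. Since $g\ge d_n$, all visits to $x$ up to time $m$ belong to one excursion, say the $k$-th, with $k\le n$. As $x$ is favorite, the number of these visits is at least $\max(L_m(\varnothing),1)\ge\max(k-1,1)$. All the excursions have the same annealed law, so the left-hand side of \eqref{up2} is at most
$$
\p(\Omega_n^c)+2\sum_{k=1}^n\pi_k\le Cn^{-2}+Cn^{1/\kappa}\,b_n\,Q_j(t\le n),
$$
by \eqref{pik}. Since $n^{1/\kappa}b_n\asymp(\log n)^{-\theta}$, this proves \eqref{up2}.
\end{pf}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:fixed}: lower bounds}\label{s:low}

\subsection{From annealed to quenched probabilities}

For each large $n$, let $r=r_n\ge n^{1/3}$ be an integer, and let $\A_n\subset\{\sigma_r<T\}$ be a set of excursions with $\p(\A_n)\ge1/n$. Define another set of excursions by
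$$
\A_n^+:=\big\{\exists y:\ |y|=d_n,\ T_y<T,\ T_y\le r/2,\ \ex^y\in\A_n\big\}.
$$

\begin{lemma}\label{l:transfer}
The ratio $\xi_n:=P_\omega(\A_n^+)/\p(\A_n)$ satisfies $\ \lim_{\varepsilon\to0}\limsup_{n\to\infty}\P^*(\xi_n<\varepsilon)=0$.
\end{lemma}

\begin{pf}{Lemma~\ref{l:transfer}}
Write $d=d_n$. An excursion in $\A_n$ lasts at least $r$ steps, so the vertex $y$ in the definition of $\A_n^+$ is unique. Hence
$$
P_\omega(\A_n^+)=\sum_{|y|=d}\rho(y)\,P_{\omega_y}(\A_n)-\sum_{|y|=d}P_\omega(r/2<T_y<T)\,P_{\omega_y}(\A_n).
$$
By \eqref{fresh}, the second sum has mean $\p(\A_n)\sum_{j}Q_j(h=d,\ t>r/2)$. Along an i.i.d.\ sequence of pieces, the events that the first $j$ pieces have total height $d$ are disjoint, and they are empty for $j>d$. Therefore
$$
\sum_jQ_j(h=d,\ t>r/2)\le Q_d(t>r/2)\le2d\,\Phi(2/r)\longrightarrow0 .
$$
Applying \eqref{vbe} to the first sum and using $\p(\A_n)\ge1/n$, we conclude that $\xi_n-\sum_{|y|=d}\rho(y)\to0$ in probability.

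For any $K>0$, \eqref{hit} gives
$$
\sum_{|y|=d}\rho(y)\ge\frac1K\Big(W_d-\sum_{|y|=d}\ee^{-V(y)}1_{\{H(y)>K\}}\Big).
$$
By \eqref{mto}, the last sum has mean at most $\P(H_\infty>K)$, which tends to $0$ as $K\to\infty$. Since $W_d\to W>0$ $\P^*$-a.s., the lemma follows.
\end{pf}

The sets $\A_n^+$ produce favorite sites in the following way.

\begin{lemma}\label{l:fav}
Let $1\le k\le n$. Suppose that $\Omega_n$ holds, that $\max_xL_{\oT_{k-1}}(x)<r/2$, and that the $k$-th excursion belongs to $\A_n^+$. Let $y$ be the corresponding vertex of generation $d_n$. Then $\oT_{k-1}<T_y\le\oT_{k-1}+r/2$ and $\ex^y\in\A_n$. For $\sigma_r(\ex^y)\le m<T(\ex^y)$, the set $\F(T_y+m)$ consists of the vertices most visited by $\ex^y$ during $[0,m]$.
\end{lemma}

\begin{pf}{Lemma~\ref{l:fav}}
On $\Omega_n$, the first $k-1$ excursions do not enter $\T_y$. This gives the first two claims, and shows that at time $T_y+m$ the local times in $\T_y$ are those of $\ex^y$. Their maximum is at least $r$. Every vertex outside $\T_y$ has local time less than $r/2+r/2$.
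\end{pf}

\subsection{The lower bounds in Theorem~\ref{t:main}}

Fix $\gamma\in(0,1)$ and $\delta\in(0,\frac14)$, and let $j$ and $r=r_n$ be as in Lemma~\ref{l:md}. We take $\A_n:=\A(j,r,\Gamma,\B)$ with
$$
\Gamma:=\big\{|t-n|\le\delta n,\ |h-\bar hj|\le\delta\bar hj\big\},\qquad
\B:=\Big\{\sigma_r<T\le\delta n,\ \max_{m<T}|X_m|\le2\bar ha_n\Big\}.
$$
By \eqref{tails}, \eqref{chernoff} and Lemma~\ref{l:q}, both $\p(T>\delta n)$ and $\p(\max_{m<T}|X_m|>2\bar ha_n)$ are $O(b_n)$, whereas $\p(\sigma_r<T)/b_n\to\infty$. So $\p(\B)\ge b_n$ for large $n$. By \eqref{exact}, Lemma~\ref{l:md} and \eqref{chernoff},
\begin{equation}\label{An}
\p(\A_n)\ge b_n(\log n)^{-\gamma^\kappa+o(1)} .
\end{equation}
In particular Lemma~\ref{l:transfer} applies. On $\A_n$, we have
\begin{equation}\label{where}
(1-\delta)n\le\sigma_r\le(1+2\delta)n,\qquad \big||X_{\sigma_r}|-\bar hj\big|\le\delta\bar hj+2\bar ha_n .
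\end{equation}

\begin{pf}{(ii) and (iii) in Theorem~\ref{t:main}}
Assume that $\gamma^\kappa<1-\theta$. For large $i$, let $n_i:=2^i$ and $k_i:=\lfloor r_{n_i}/\ell_{n_i}\rfloor$. Then $k_i/k_{i-1}\to2^{1/\kappa}$, and \eqref{An} gives, for large $i$,
\begin{equation}\label{weights}
(k_i-k_{i-1})\,\p(\A_{n_i})\ge i^{-\theta-\gamma^\kappa+o(1)}\ge1/i .
\end{equation}
For $k_{i-1}<k\le k_i$, let $E_k$ be the event that $\max_xL_{\oT_{k-1}}(x)<r_{n_i}/2$, that $\oT_{k-1}\le\delta n_i$, and that the $k$-th excursion belongs to $\A^+_{n_i}$. The first two conditions hold on
$$
G_i:=\Big\{\max_xL_{\oT_{k_i}}(x)<r_{n_i}/2,\ \oT_{k_i}\le\delta n_i\Big\},
$$
and $\p^*(G_i)\to1$ by Lemma~\ref{l:exc}(ii). Let ${\mathscr G}_k$ be the $\sigma$-field generated by $\omega$ and the first $k$ excursions. Summing over large indices and using \eqref{weights}, we get
$$
\sum_k\p^*(E_k\,|\,{\mathscr G}_{k-1})\ge\sum_i\frac{1_{G_i}\,\xi_{n_i}}{i}=:\Sigma .
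$$

We show that $\Sigma=\infty$ $\p^*$-a.s., by the usual argument for Jeulin's lemma. Suppose that $\p^*(\Sigma\le K)=2\eta>0$ for some $K$. By Lemma~\ref{l:transfer}, there is $\varepsilon>0$ such that $\p^*(1_{G_i}\xi_{n_i}<\varepsilon)\le\eta$ for all large $i$. For those $i$ we have $\e^*(1_{\{\Sigma\le K\}}1_{G_i}\xi_{n_i})\ge\varepsilon\eta$. Thus $\e^*(\Sigma1_{\{\Sigma\le K\}})=\infty$, which is impossible.

By L\'evy's conditional Borel--Cantelli lemma, infinitely many of the events $E_k$ occur $\p^*$-a.s. By Lemma~\ref{l:exc}(i), $\Omega_{n_i}$ holds for all large $i$. On $E_k\cap\Omega_{n_i}$, let $y$ be as in Lemma~\ref{l:fav} and put $m:=T_y+\sigma_r(\ex^y)$. That lemma and \eqref{where} give, for large $i$,
\begin{equation}\label{concl}
\F(m)=\{X_m\},\qquad 1-\delta\le\frac m{n_i}\le1+4\delta,\qquad \Big|\frac{|X_m|}{\gamma\Lambda\varphi(n_i)}-1\Big|\le2\delta ,
\end{equation}
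because $r_n=o(n)$ and $d_n+a_n=o(\varphi(n))$.

Let $\gamma$ and $\delta$ range over the admissible rationals. We see that $\p^*$-a.s., for every choice of $x_n\in\F(n)$, the set of limit points of $|x_n|/\varphi(n)$ contains a dense subset of $[0,(1-\theta)^{1/\kappa}\Lambda]$. Being closed, it contains the whole interval. The matching upper bound was proved in Section~\ref{s:up}.
\end{pf}

\begin{pf}{(i) in Theorem~\ref{t:main}}
Let $\gamma\in(0,1)$. Repeat the preceding proof with $k_i:=\lfloor1/(\ell_{n_i}b_{n_i})\rfloor$, after removing the conditions on local times from $E_k$ and $G_i$. We still have $\p^*(G_i)\to1$, and the left-hand side of \eqref{weights} is now at least $i^{-\gamma^\kappa+o(1)}\ge1/i$. The last two assertions in \eqref{concl} do not use the removed conditions, so they hold for infinitely many $m$. Letting $\gamma\uparrow1$ and $\delta\downarrow0$, we get $\limsup_m|X_m|/\varphi(m)\ge\Lambda$.
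\end{pf}

\subsection{The lower bound in Theorem~\ref{t:fixed}}

Fix $\delta>0$. Let $r:=\lfloor\varepsilon n^{1/\kappa}\rfloor$ and $\B:=\{\sigma_r\le n/4,\ T>n\}$. By Lemma~\ref{l:M} and Markov's inequality, $\p(T\wedge\sigma_r>n/4)\le C\varepsilon^{\kappa-1}b_n$ for large $n$, where $C$ does not depend on $\varepsilon$. In view of \eqref{tails}, we can fix $\varepsilon>0$ so that $\p(\B)\ge cb_n$ for large $n$.

Let $j:=\lceil\delta a_n\rceil$ and $\Gamma:=\{t\le n/4\}$. For any $K>0$,
$$
Q_j(\Gamma\cap\{M<r\})\ge Q_j\big[\ee^{-Kt/n}1_{\{M<r\}}\big]-\ee^{-K/4}\ge\big(1-\Phi(K/n)-\mu(M\ge r)\big)^j-\ee^{-K/4}.
$$
By Proposition~\ref{p:renewal}(iii) and Lemma~\ref{l:M}, the lower limit of the right-hand side is at least $\exp(-CK^{1-1/\kappa}-C)-\ee^{-K/4}$, with $C$ independent of $K$. This is positive for large $K$. By \eqref{exact}, the set $\A_n:=\A(j,r,\Gamma,\B)$ therefore satisfies $\p(\A_n)\ge cb_n$.

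An excursion in $\A_n$ lasts more than $n$ steps. At any time in $[n/2,n]$, it has made at least $r$ visits to some vertex in the subtree rooted at its $j$-th cut vertex, and fewer than $r$ visits to each vertex outside this subtree. So its most visited vertices all lie in generations at least $j$.

Let $k_n:=\lfloor\eta r\rfloor$. By Lemma~\ref{l:exc}(ii), we can fix $\eta>0$ so that the event
$$
G:=\Big\{\max_xL_{\oT_{k_n}}(x)<r/2,\ \oT_{k_n}\le n/4\Big\}
$$
satisfies $\p^*(G)\ge\frac12$ for large $n$. For $1\le k\le k_n$, let $E_k$ be the event that $\max_xL_{\oT_{k-1}}(x)<r/2$, that $\oT_{k-1}\le n/4$, and that the $k$-th excursion belongs to $\A_n^+$. On $E_k$ this excursion straddles time $n$, so the events $E_k$ are disjoint. On $E_k\cap\Omega_n$, the vertex $y$ of Lemma~\ref{l:fav} satisfies $n-T_y\in[n/2,n]$, and hence $\min_{x\in\F(n)}|x|\ge j\ge\delta a_n$. Consequently,
$$
\p^*\Big(\min_{x\in\F(n)}|x|\ge\delta a_n\Big)\ge\sum_{k=1}^{k_n}\p^*(E_k)-\p^*(\Omega_n^c)\ge k_n\,\p(\A_n)\,\e^*(1_G\,\xi_n)-Cn^{-2}.
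$$
By Lemma~\ref{l:transfer}, $\e^*(1_G\,\xi_n)\ge c$ for large $n$. Since $k_nb_n\asymp(\log n)^{-\theta}$, the proof of Theorem~\ref{t:fixed} is complete. \hfill$\Box$

\appendix
\section{Appendix}

\begin{pf}{\eqref{explicit}}
Let $\kappa=2$, so that $\Lambda=D$. By Liu~\cite[Theorem~2.2]{Liu}, $\P(W>x)\sim c_Wx^{-2}$ for some $c_W\in(0,\infty)$. It suffices to show that
\begin{equation}\label{two}
c_WD^2=2\qquad\text{and}\qquad c_W\,\E\sum_iA_i^2\log A_i=\E\sum_{i<j}A_iA_j .
\end{equation}

Let $\lambda:=1/n$, $b:=b_n$ and $B:=\sum_{|y|=1}A(y)\beta^{(y)}(\lambda)$. The Markov property gives the recursion $\beta(\lambda)=(1-\ee^{-2\lambda}+B)/(1+B)$; see~\cite{Hu}. Put $g(x):=x^2/(1+x)$. Since $\E B=\E\beta(\lambda)$, we get, as in~\cite{Hu},
$$
\E\,g(B)=(1-\ee^{-2\lambda})\,\E\frac1{1+B}\sim2\lambda .
$$
Applying Lemma~\ref{l:exc}(iii) in each subtree of the first generation, we write $B=bW+\Delta_1'-\Delta_2'$ with $\Delta'_2\ge0$ and $\|\Delta_1'\|_p+\E\Delta_2'\le C\lambda d_n$.

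Fix $\eta\in(0,1)$. The function $g$ is increasing, and $g(x+y)\le(1+\eta)g(x)+(1+\eta^{-1})y^p$ for $x,y\ge0$. Hence
$$
\E\,g(B)\le(1+\eta)\,\E\,g(bW)+o(\lambda).
$$
On the other hand $g(x)\ge(x\wedge b^\eta)^2/(1+b^\eta)$, and $x\mapsto(x\wedge b^\eta)^2$ is $2b^\eta$-Lipschitz on $[0,\infty)$. Hence
$$
(1+b^\eta)\,\E\,g(B)\ge\E\big[(bW\wedge b^\eta)^2\big]-o(\lambda).
$$
The tail of $W$ and Lemma~\ref{l:b} give $\E\,g(bW)\sim2c_Wb^2\log(1/b)\sim c_WD^2\lambda$, and similarly $\E[(bW\wedge b^\eta)^2]\sim(1-\eta)c_WD^2\lambda$. Letting $\eta\to0$ proves the first identity in \eqref{two}.

The second identity is known from implicit renewal theory~\cite{JO}; here is a direct check. Let $\chi(s):=1-\E\,\ee^{-sW}$, $k(u):=(1-\ee^{-u})/u$ and
$$
G(s):=\frac{s-\chi(s)}{s^2}=\int_0^\infty k(sx)\,x\,\P(W>x)\,{\rm d}x .
$$
The function $k$ decreases from $1$ to $0$. By Frullani's integral, $|G(s)-G(as)|\le C|\log a|$ for all $a,s>0$, and $G(s)-G(as)\to c_W\log a$ as $s\to0$. Since $\psi(1)=\psi(2)=1$ and $1-\chi(s)=\E\prod_i(1-\chi(sA_i))$, we have
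$$
\E\sum_iA_i^2\big(G(s)-G(sA_i)\big)=\E\Big[\frac1{s^2}\Big(\sum_i\chi(sA_i)-1+\prod_i\big(1-\chi(sA_i)\big)\Big)\Big].
$$
The variable in square brackets lies between $0$ and $\sum_{i<j}A_iA_j$, and it converges to this upper bound as $s\to0$. Dominated convergence on both sides gives the second identity in \eqref{two}.
\end{pf}

\end{document}
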